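\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{label=\emph{(\roman*)}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bmo}{\mathrm{bmo}}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\title[Sharp observability for 1D Schr\"odinger equations]{Sharp observability for one-dimensional Schr\"odinger equations with time-dependent potentials}
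\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Schr\"odinger equation on $\R$ with a bounded, time-dependent, complex potential is observable from every thick set in every time $T>0$. Over any ball of such potentials, the worst small-time cost is $\exp((\frac{\pi}{8}+o(1))\ell^{2}/T)$, where $\ell$ is the largest gap of the set. Our estimate is also optimal in the density $\zeta$ of the set, which enters as $\zeta^{-3}$, and in the size $M$ of the potential, which enters as $\exp(C\sqrt{M\log M})$. This improves the bound $e^{C/T^{2}}$ obtained by Su--Sun--Yuan for real stationary potentials. We also show that their theorem fails in every dimension $d\ge2$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Main result}
We study the 1D Schr\"odinger equation
\begin{equation}\label{equ:LS}
i\partial_tu+\partial_x^2u=V(t,x)u,\qquad u_{|t=0}=u_0\in L^2(\R),
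\end{equation}
where $V\in L^\infty((0,T)\times\R;\mathbb C)$. Our subject is the size of the constant $K$ in the observability inequality
\begin{equation}\label{def:ob}
\|u_0\|_{L^2(\R)}^2\le K\int_0^T\|u(t)\|_{L^2(\Omega)}^2\dd t .
\end{equation}

\begin{definition}
Let $L>0$ and $0<\zeta<1$. A measurable set $\Omega\subset\R$ is \emph{$(L,\zeta)$-thick} if $|\Omega\cap I|\ge\zeta L$ for each interval $I$ of length $L$. The \emph{gap} $\ell(\Omega)$ of a thick set is the infimum of those $L$ for which $\Omega$ is $(L,\zeta)$-thick with some $\zeta$.
\end{definition}

Su, Sun and Yuan \cite[Theorem 1.2]{SSY} proved \eqref{def:ob} on thick sets with $K=Ce^{C/T^2}$ and $C=C(V,L,\zeta)$, when $V$ is real, bounded, continuous and independent of time. (Their equation is the complex conjugate of \eqref{equ:LS}.) We keep only the boundedness of $V$ and obtain the following estimate.

\begin{theorem}\label{thm:main}
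For every $\varepsilon>0$ there is a constant $C_\varepsilon$, depending only on $\varepsilon$, with the following property. If $\Omega$ is $(L,\zeta)$-thick, $T>0$ and $\|V\|_{\infty}\le M$, then every solution of \eqref{equ:LS} satisfies \eqref{def:ob} with
\begin{equation}\label{est:main}
K=\frac{C_\varepsilon}{\zeta^3L^2}\exp\left(\max\left\{\Big(\frac\pi8+\varepsilon\Big)\frac{L^2}{T},\ C_\varepsilon L\sqrt{M\log(2+L^2M)}\right\}\right).
\end{equation}
If $V$ is real, the denominator $\zeta^3L^2$ can be replaced by $\zeta^3\max\{L^2,T\}$.
\end{theorem}

The constant $\pi/8$, the growth in $M$ and the power of $\zeta$ are all optimal, already for real potentials. Let $K(T,\Omega,M)$ be the least $K$ such that \eqref{def:ob} holds for all real $V(t,x)$ with $\|V\|_\infty\le M$.

\begin{theorem}\label{thm:sharp}
There is an absolute constant $c>0$ such that the following holds.
\begin{enumerate}
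\item For every thick set $\Omega$ and every $M>0$,
\[
\lim_{T\to0}T\log K(T,\Omega,M)=\frac\pi8\,\ell(\Omega)^2 .
\]
\item If $\Omega$ misses an interval of length $\ell$, then for all $T,M>0$,
\[
K(T,\Omega,M)\ge\frac cT\exp\Big(c\,\ell\sqrt{M\log(2+\ell^2M)}\Big).
\]
\item If $\Omega=L(\Z+[0,\zeta])$, then $K(T,\Omega,0)\ge c\,\zeta^{-3}T^{-1}$ for all $T>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
The potentials used for the lower bounds in (i) and (ii) depend on time. We do not claim that $\pi/8$ or the logarithm is optimal among stationary potentials. Nor do we determine the best constant in front of $L\sqrt{M\log(2+L^2M)}$.
\end{remark}

The Hilbert uniqueness method \cite{Li} turns Theorem~\ref{thm:main} into a control result.

\begin{corollary}
Let $\Omega$, $T$, $V$, $K$ be as in Theorem~\ref{thm:main}, with $V$ real. For all $u_0,u_1\in L^2(\R)$ there is $f\in L^2((0,T)\times\R)$, with $\|f\|^2\le K(\|u_0\|+\|u_1\|)^2$, such that the solution of $i\partial_tu+\partial_x^2u=Vu+\mathbf 1_\Omega f$, $u(0)=u_0$, satisfies $u(T)=u_1$.
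\end{corollary}

\begin{remark}
Theorem~\ref{thm:main} applies to all $u\in C([0,T];L^2(\R))$ with $|i\partial_tu+\partial_x^2u|\le M|u|$. This includes $H^1$ solutions of the cubic Schr\"odinger equation, of any size, and differences of two such solutions. For unbounded potentials, see Remark~\ref{rk:unbounded}.
\end{remark}

The restriction to one dimension is necessary, even for the potentials of \cite{SSY}.

\begin{proposition}\label{prop:2D}
Let $d\ge2$, $0<\varepsilon<\frac12$, and
\[
\Omega=\{x\in\R^d:\operatorname{dist}(x_1,\Z)>\varepsilon,\ \operatorname{dist}(x_2,\Z)>\varepsilon\}.
\]
There is a real $V\in C^\infty(\R^d)\cap L^\infty(\R^d)$ such that $i\partial_tu+\Delta u=V(x)u$ is not observable from $\Omega$ in any time.
\end{proposition}

\subsection{Previous results}
For the free equation on $\R$, observability in some time is equivalent to thickness \cite{HWW,MPS}. Arbitrary times and bounded stationary potentials were reached in \cite{SSY}, by combining a spectral inequality, a resolvent estimate (see also \cite{Gr}) and an FBI transform. The characterization by thickness was then extended to $V=|x|$ in \cite{CLL} and to $V=|x|^q$, $0<q<1$, in \cite{Wa}. All these results concern stationary potentials. In higher dimension we refer to \cite{GK,LBM}. The second paper treats periodic potentials and periodic measurable sets in the plane, and Proposition~\ref{prop:2D} shows that periodicity of the potential cannot be dropped there. For heat equations with time-dependent potentials observed on measurable sets, see \cite{WZ,Zh}.

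A cost of order $e^{C/T}$ is classical for the free equation on an interval with open or boundary observation \cite{Mi,TT}. Time-dependent potentials are usually treated on open sets, by Carleman estimates whose weight does not see the structure of $V$. This method gives a factor $\exp(CM^{2/3})$; see \cite{DZZ} for the parabolic case and \cite{EKPV2} for the corresponding exponent $4/3$ in unique continuation for Schr\"odinger evolutions. The quantity $\sqrt{M\log M}$ is known from the real elliptic equation in the plane, through the upper bound of Logunov--Malinnikova--Nadirashvili--Nazarov \cite{LMNN} and the examples of Kukavica--Xu \cite{KX}.

\subsection{Comments on the proof}
The proof of Theorem~\ref{thm:main} is local and has three ingredients.

First, an ODE estimate replaces $\Omega$ by an exponentially short interval. The factor $\zeta^{-3}$ arises only here.

Second, the lens transform \cite{Ca} maps the time interval to the whole line and the free equation to the repulsive harmonic oscillator. The Agmon distance to the top of its barrier is the area of a quarter of a disc, which explains the number $\pi$. Conformal changes of variable also underlie the sharp results of \cite{EKPV1}.

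Third, after conjugation by the Agmon weight, the operator has a single characteristic point, near which it is a Cauchy--Riemann operator. We remove the potential by dividing by a solution of the transposed equation. This is a version of the similarity principle, which was used for Landis' conjecture in \cite{KSW}. Solving the nonlinear equation for the phase in BMO costs only one logarithm.

For the lower bounds we construct real potentials from the conservation law of mass. In Theorem~\ref{thm:sharp}(i), a Gaussian in the middle of the gap absorbs two eigenfunctions of the repulsive oscillator before they cross the gap. In (ii), we lower the decay rate over many scales in order to insert a zero of the opposite orientation. Constructions of this kind go back to Meshkov \cite{Me}; the closest one is in \cite{KX}, where the frequency of a planar solution is lowered in order to remove a pole.

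Section~\ref{S:Car} contains the Carleman estimate and Section~\ref{S:Prop} the propagation of smallness. Theorems~\ref{thm:main} and~\ref{thm:sharp} are proved in Sections~\ref{S:Main} and~\ref{S:Sharp}, and Proposition~\ref{prop:2D} in Appendix~\ref{App}.

\section{Notation and conventions}
We write $P=i\partial_t+\partial_x^2$. Solutions of \eqref{equ:LS} belong to $C([0,T];L^2(\R))$ and satisfy
\begin{equation}\label{est:mass}
\|u(t)\|_{L^2}\le e^{|t-t'|\,\|\operatorname{Im}V\|_\infty}\|u(t')\|_{L^2}.
\end{equation}
Multiplying a solution by $e^{i\gamma(t)}$ replaces $V$ by $V-\gamma'$.

For $q\in\{2,\infty\}$, let $\|f\|_{\cX^q}$ be the $\ell^q$ norm of the sequence of $L^2$ norms of $f$ on the unit squares of $\R^2$. Let $\|f\|_{\cY}$ be the $\ell^2$ norm of its $L^\infty$ norms on these squares. Thus $\cX^2=L^2$ and $\|fg\|_2\le\|f\|_{\cX^\infty}\|g\|_\cY$. A function given on a subset is extended by zero when we take these norms.

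Given $R\ge2$, we set
\[
\|h\|_{\bmo}=\|h\|_{\BMO}+\sup_Q\frac1{|Q|}\int_Q|h|,
\]
where $Q$ runs over the discs of radius $R$. We use the following standard facts \cite[Chapter IV]{St}, with constants independent of $R$.
\begin{itemize}
\item[(B1)] On a disc $Q$ of radius $\rho\le R$, the $L^2$ average of $h-h_Q$ is at most $C\|h\|_{\BMO}$, and that of $h$ is at most $C\log(2R/\rho)\|h\|_\bmo$. Here $h_Q$ is the mean of $h$ on $Q$.
\item[(B2)] We have $\|fg\|_\bmo\le C(\|f\|_\infty\|g\|_\bmo+\|g\|_\infty\|f\|_\bmo)$. By (B1), a function $b$ with $|b|+R|\nabla b|\le C$ is a bounded multiplier of $\bmo$.
\item[(B3)] If $|k(z)|\le C\langle z\rangle^{-3}$ and $\int k=0$, then $\|k*h\|_\infty\le C\|h\|_\BMO$.
\item[(B4)] (Peetre \cite{Pe}.) If $\widehat k$ is bounded and $|\nabla^jk(z)|\le C|z|^{-2-j}$ for $j=0,1$, then $\|k*h\|_\BMO\le C\|h\|_\BMO$ for compactly supported $h$.
\end{itemize}

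\section{Carleman estimate}\label{S:Car}
Fix $0<\kappa<1$. In this section constants depend only on $\kappa$, and $R$ is large. Let $p(x)$ be a real Lipschitz function with $\kappa\le p\le1$ and $|p'|\le(\kappa R)^{-1}$. Set
\[
B=(-R^2,R^2)\times(-R,R),\qquad A=-i\partial_t+\partial_x^2-2p\partial_x .
\]
The transpose of $A$ is $A^{\top}w=Pw+2(pw)_x$.

\begin{proposition}\label{prop:Car}
There are $C_0,\delta_0,R_0>0$ such that the following holds for $R\ge R_0$, $0<\delta\le\delta_0$ and $\|W\|_\infty\le\delta/\log R$. Every $w\in L^2$ with compact support in $B$ satisfies
\[
\|w\|_2\le C_0R^2e^{C_0\delta R}\,\|(A^\top-W)w\|_{L^2_tH^{-1}_x}.
\]
\end{proposition}

\subsection{A right inverse}
Let $X=\int_0^x(2p)^{-1}$. The coordinates $Z=(t,X)$ are bi-Lipschitz equivalent to $(t,x)$, and $A=-(\partial_X+i\partial_t)+\partial_x^2$. In this section, convolutions and the space $\bmo$ refer to the coordinates $Z$. Fix $\varrho\in C_c^\infty(\R^2)$ with integral one, and put
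\[
E=-\varrho*\frac1{2\pi(X+it)},\qquad \cC h=E*h .
\]
Then $|\nabla^jE|\le C_j\langle Z\rangle^{-1-j}$. All derivatives of $E$ of positive order have bounded Fourier transforms, and those of order two have integral zero. Moreover,
\begin{equation}\label{def:E}
A\cC h=h+\cE h,\qquad \cE h=(\varrho*h-h)+\frac{E_{XX}*h}{4p^2}-\frac{p'}{2p^2}E_X*h .
\end{equation}
If $h\in L^2$ is supported in $2B$, the Sobolev embedding and Young's inequality give
\begin{equation}\label{est:CL2}
\|\partial_x\cC h\|_\cY+\|A\cC h\|_\cY+R^{-2}\|\mathbf 1_B\cC h\|_\cY\le C\|h\|_2 .
\end{equation}

\begin{lemma}\label{le:bmo}
If $h\in\bmo$ is supported in $2B$, then
\begin{align*}
\|\partial_x\cC h\|_\bmo+\|\cE h\|_{\cX^\infty}&\le C\|h\|_\bmo,\\
\|\partial_x\cC h\|_\infty+\|A\cC h\|_\infty+R^{-1}\|\cC h\|_\infty&\le C\log R\,\|h\|_\bmo .
\end{align*}
\end{lemma}

\begin{proof}
Let $\|h\|_\bmo=1$ and $F=E_X*h$. Take a disc $Q$ of radius $R$. The support of $h$ outside $2Q$ is covered by $O(R)$ discs of radius $R$, of which $O(1)$ lie at distance between $jR$ and $(j+1)R$ from $Q$. They contribute at most $C\sum j^{-2}$ to $F$ on $Q$, and at most $C\sum_{j\le CR}R/j\le CR\log R$ to $\cC h$.

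The part of $h$ in $2Q$ contributes $O(1)$ to the average of $|F|$ on $Q$, by $L^2$ boundedness and (B1). By (B1) again, it contributes $O(R)$ to $\cC h$ on $Q$. This proves the bound on $\cC h$. Together with (B4), it also gives $\|F\|_\bmo\le C$.

By (B3) we have $\|\nabla F\|_\infty\le C$, so (B1) on unit discs yields $\|F\|_\infty\le C\log R$. Since $\partial_x\cC h=F/(2p)$, the remaining bounds follow from (B1)--(B3) and \eqref{def:E}.
\end{proof}

The operator $\cC$ inverts $A$ approximately at low frequencies. At high frequencies we freeze the coefficient $p$.

\begin{lemma}\label{le:inverse}
There are linear operators $\cH$ and $\cS$ on $L^2(B)$, with values supported in $2B$, such that $A(\cH f+\cC\cS f)=f$ in $B$ and, for $q\in\{2,\infty\}$,
\[
\|\cH f\|_{\cX^q}+\|\partial_x\cH f\|_{\cX^q}+\|\cS f\|_{L^q}\le C\|f\|_{\cX^q}.
\]
\end{lemma}

\begin{proof}
We use two constants $1\ll\lambda\ll N$. Let $\Pi$ be the Fourier multiplier in $(t,x)$ with symbol $\beta(\lambda\tau,\lambda\xi)$, where $\beta\in C_c^\infty$ equals one near the origin. Take a smooth partition $\sum_{j\in\Z^2}\chi_j^2=1$, with $\chi_j=\chi((t,x)/N-j)$ and $\chi\in C_c^\infty$. Let $p_j$ be a value of $p$ on $\operatorname{supp}\chi_j$, and let $A_j$ be $A$ with $p$ replaced by $p_j$.

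The symbol of $A_j$ is $\tau-\xi^2-2ip_j\xi$. On the support of the symbol of $1-\Pi$, its modulus is at least $c_\lambda\langle\xi\rangle$. Hence there are multipliers $G_j$ with $A_jG_j=1-\Pi$ and $\|G_jf\|_2+\|\partial_xG_jf\|_2\le C_\lambda\|f\|_2$. Define
\[
\cH_0f=\sum_j\chi_jG_j(\chi_jf),\qquad \cS_0f=\sum_j\chi_j\Pi(\chi_jf).
\]
Then $A(\cH_0f+\cC\cS_0f)=f+f_1+\cE\cS_0f$, where
\[
f_1=\sum_j\big([A,\chi_j]-2\chi_j(p-p_j)\partial_x\big)G_j(\chi_jf).
\]

Let $[f]_q$ be the norm $\cX^q$ formed with squares of side $N$. By the $L^2$ bounds on each square,
\[
[f_1]_q\le C_\lambda\Big(\frac1N+\frac NR\Big)[f]_q,\qquad [\cS_0f]_q+\lambda[\nabla\cS_0f]_q\le C[f]_q,
\]
with $C$ independent of $\lambda$ and $N$. Translations in $Z$ are uniformly bounded for $[\,\cdot\,]_q$, independently of $N$. Therefore
\[
[\cS_0f(\cdot-Z)-\cS_0f]_q\le C\min\{1,|Z|/\lambda\}[f]_q\le C(|Z|/\lambda)^{1/2}[f]_q .
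\]
We insert this in the first two terms of \eqref{def:E}, using $\int\varrho=1$ and $\int E_{XX}=0$. In the third term only $|Z|\le CR^2$ matters on $B$. We obtain
\[
[\mathbf 1_B\cE\cS_0f]_q\le C(\lambda^{-1/2}+R^{-1}\log R)[f]_q .
\]

Choose $\lambda$, then $N$, then $R_0$ large. The map $f\mapsto\mathbf 1_BA(\cH_0f+\cC\cS_0f)$ is then within $\frac12$ of the identity in both norms. Compose $\cH_0$ and $\cS_0$ with its inverse. Since $N$ is fixed, $[\,\cdot\,]_q$ is equivalent to the norm of $\cX^q$. The $L^\infty$ bound for $\cS$ follows because $\Pi$ maps $L^2$ to $L^\infty$.
\end{proof}

\subsection{Removing the potential}
\begin{proof}[Proof of Proposition~\ref{prop:Car}]
For a function $\Phi$, set
\[
A_\Phi=e^{-\Phi}(A-W)e^\Phi=A+2\Phi_x\partial_x+b,\qquad b=A\Phi+\Phi_x^2-W .
\]

\textbf{Step 1.} A particular solution. We find $\Phi$ and $n$ such that $A_\Phi(1+n)=0$ in $B$ and
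\begin{equation}\label{est:Phi}
\|\Phi_x\|_\infty+\|b\|_\infty+R^{-1}\|\Phi\|_\infty+\|n\|_{\cX^\infty}+\|n_x\|_{\cX^\infty}\le C\delta .
\end{equation}
We look for $\Phi=\cC(\cS f+g)$ and $n=\cH f$, with $f\in\cX^\infty$ supported in $B$ and $g\in\bmo$ supported in $2B$. By Lemma~\ref{le:inverse} and \eqref{def:E}, in $B$ we have
\[
A_\Phi(1+n)=f+g+\cE g+\Phi_x^2-W+2\Phi_xn_x+bn .
\]
Let $\chi\in C_c^\infty(2B)$ equal one on $B$, with $|\chi|+R|\nabla\chi|\le C$. It suffices to find a fixed point of
\[
(f,g)\longmapsto\big(\mathbf 1_B(W-\cE g-2\Phi_xn_x-bn),\ -\chi\Phi_x^2\big).
\]

We use the norm $\|(f,g)\|=\|f\|_{\cX^\infty}+\Lambda\|g\|_\bmo$, where $\Lambda\ge1$ is a constant such that $\|\cE g\|_{\cX^\infty}\le\frac\Lambda4\|g\|_\bmo$. Lemmas~\ref{le:bmo} and~\ref{le:inverse} give the linear bounds
\begin{align*}
\|\Phi_x\|_\bmo+\|n\|_{\cX^\infty}+\|n_x\|_{\cX^\infty}&\le C\|(f,g)\|,\\
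\|\Phi_x\|_\infty+\|A\Phi\|_\infty+R^{-1}\|\Phi\|_\infty&\le C\log R\,\|(f,g)\|.
\end{align*}
Thus \eqref{est:Phi} holds on the ball of radius $2\delta/\log R$.

Each of the products $\Phi_xn_x$, $bn$ and $\Phi_x^2$ is estimated with one factor in $L^\infty$ and the other in $\cX^\infty$ or $\bmo$; for the last one we use (B2). Only the $L^\infty$ factor carries a logarithm. So the map has Lipschitz constant at most $\frac14+C\delta\le\frac12$ on this ball, if $\delta_0$ is small. It sends the origin to $(\mathbf 1_BW,0)$, which has norm at most $\delta/\log R$. Hence it has a fixed point in the ball.

\smallskip
\textbf{Step 2.} Solvability. Given $F\in L^2(B)$, put
\[
\Psi=\cC\cS F,\qquad z=\cH F,\qquad \psi=(1+n)\Psi+z .
\]
The functions $\Phi,\Psi$ are $C^{1,1}$ and $n,z\in L^2_tH^1_x$, so Leibniz' rule applies. Using $A_\Phi(1+n)=0$, we find in $B$
\[
A_\Phi\psi=F+nA\Psi+2\big((1+n)\Phi_x+n_x\big)\Psi_x+2\Phi_xz_x+bz .
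\]
By \eqref{est:CL2}, \eqref{est:Phi} and Lemma~\ref{le:inverse},
\[
\|A_\Phi\psi-F\|_{L^2(B)}\le C\delta\|F\|_2,\qquad \|\psi\|_{L^2(B)}+\|\psi_x\|_{L^2(B)}\le CR^2\|F\|_2 .
\]
A Neumann series gives an exact right inverse of $A_\Phi$ with the same bound. Undoing the conjugation, for each $F\in L^2(B)$ we obtain a solution of $(A-W)\psi=F$ in $B$ with
\[
\|\psi\|_{L^2(B)}+\|\psi_x\|_{L^2(B)}\le CR^2e^{C\delta R}\|F\|_2 .
\]

\textbf{Step 3.} Duality. We may assume $(A^\top-W)w\in L^2_tH^{-1}_x$, and then $Pw\in L^2_tH^{-1}_x$. Mollifications of $w$ converge to $w$ in $L^2$, and their images under $A^\top-W$ converge in $L^2_tH^{-1}_x$. Take $F=\overline w$ in Step~2, and extend $\psi$ in $x$ by reflection and a cutoff. Then $\|w\|_2^2=\langle(A^\top-W)w,\psi\rangle$, and the estimate follows.
\end{proof}

\section{Propagation of smallness}\label{S:Prop}
\subsection{Resolvent estimate on a short interval}
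The next estimate holds at all energies, and $\zeta$ appears only in its first term.

\begin{lemma}\label{le:res}
Let $0<2r\le\rho$, $J=(-r,r)$ and $J'=(-\rho,\rho)$. Let $\omega\subset J$ satisfy $|\omega|\ge\zeta|J|$. For $\tau\in\R$ and $f\in H^2(J')$, we have, with an absolute constant $C$,
\[
\|f\|_{L^2(J)}\le C\zeta^{-3/2}\|f\|_{L^2(\omega)}+Cr^2\big(\|f''+\tau f\|_{L^2(J')}+\rho^{-2}\|f\|_{L^2(J')}\big).
\]
\end{lemma}

\begin{proof}
Put $F=f''+\tau f$.

\textbf{Case 1.} Let $\tau\le-r^{-2}$. Take $\chi\in C_c^\infty(J')$ equal to one on $J$, with $0\le\chi\le1$ and $|(\chi^4)''|\le C\rho^{-2}\chi^2$. Multiplying $F$ by $\chi^4\overline f$ and integrating by parts gives
\[
|\tau|\,\|\chi^2f\|_2^2\le\big(\|F\|_{L^2(J')}+C\rho^{-2}\|f\|_{L^2(J')}\big)\|\chi^2f\|_2,
\]
which suffices.

\textbf{Case 2.} Let $\tau>-r^{-2}$. Put $k=\max\{r^{-1},|\tau|^{1/2}\}$ and $e=|f|+k^{-1}|f'|$. The propagator of the homogeneous equation is uniformly bounded on $J$ in this norm. Hence
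\begin{equation}\label{est:e}
e^*:=\sup_Je\le C\inf_Je+Ck^{-1}\|F\|_{L^1(J)} .
\end{equation}
Divide $J$ into equal intervals of length $\sigma\in[\theta/(2k),\theta/k]$, where $\theta$ is a small absolute constant. Those in which $\omega$ has density at least $\zeta/2$ contain at least half of $\omega$. So in one of them, say $I$, the mean of $|f|^2$ over $\omega\cap I$ is at most $2\mu^2$, where $\mu^2=\|f\|^2_{L^2(\omega)}/|\omega|$.

By Chebyshev's inequality, $|f|\le2\mu$ on a subset of $I$ of measure at least $\zeta\sigma/4$. Choose $x_1,x_2$ in this subset with $|x_1-x_2|\ge\zeta\sigma/5$. Then
\[
|f'(x_1)|\le\frac{20\mu}{\zeta\sigma}+\int_I|f''|\le\frac{40k\mu}{\zeta\theta}+\theta ke^*+\|F\|_{L^1(J)} .
\]
Insert this in \eqref{est:e} and absorb the term containing $\theta e^*$. We get $e^*\le C\mu/\zeta+Cr^{3/2}\|F\|_{L^2(J)}$. Multiplying by $(2r)^{1/2}$ finishes the proof.
\end{proof}

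\subsection{The lens transform}
For $|t|<R/2$, introduce coordinates $(s,y)$ by
\begin{equation}\label{def:lens}
t=\frac R2\tanh\frac{2s}R,\qquad x=ay,\qquad a=\frac1{\cosh(2s/R)}=\sqrt{1-\frac{4t^2}{R^2}} .
\end{equation}
Set $\cL u(s,y)=a^{1/2}e^{ity^2/R^2}u(t,ay)$. Since $\mathrm dt/\mathrm ds=a^2$, a direct computation gives
\begin{equation}\label{equ:lens}
\Big(i\partial_s+\partial_y^2+\frac{y^2}{R^2}\Big)\cL u=a^2\cL(Pu).
\end{equation}
The associated Agmon weight is
\[
\phi(y)=\int_0^y\sqrt{1-z^2/R^2}\dd z\quad(0\le y\le R),\qquad \phi(R)=\frac{\pi R}4 .
\]

\begin{proposition}\label{prop:key}
For $0<\eta<\frac1{10}$ there are $\delta,R_0>0$ such that the following holds for $R\ge R_0$. Let
\[
I=(-\tfrac R2,\tfrac R2),\qquad D=I\times(-R,R),\qquad D'=\{|t|<1,\ |x|\le(1-4\eta)R\}.
\]
Let $\frac12e^{-\eta R}\le r\le e^{-\eta R}$, and let $\omega\subset J=(-r,r)$ satisfy $|\omega|\ge\zeta|J|$. If $u\in L^2(D)$ solves $Pu=Vu$ in $D$ with $\|V\|_\infty\le\delta/\log R$, then
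\[
\|u\|_{L^2(D')}\le\zeta^{-3/2}e^{(\frac\pi4+2\eta)R}\|u\|_{L^2(I\times\omega)}+e^{-\eta^{3/2}R/2}\|u\|_{L^2(D)} .
\]
\end{proposition}

\begin{proof}
In this proof, $\lesssim$ denotes an inequality up to a factor $e^{C\sqrt R}$ with $C=C(\eta)$. We write $\phi_j=\phi((1-j\eta)R)$.

\textbf{Step 1.} Cutoff in time. Let
\[
\vartheta=\big(e^{-|s|/\sqrt R}-e^{-2R}\big)_+,\qquad U=\vartheta u,
\]
and extend $U$ by zero to all $t\in\R$. On the support of $\vartheta$ we have $|s|\le2R^{3/2}$ and $a\ge\rho:=e^{-4\sqrt R}$. Thus $L^2$ norms in $(t,x)$ and in $(s,y)$ are equivalent there in the sense of $\lesssim$. Differentiating $\vartheta$ gives $PU=V_1U+F$, where
\[
|a^2V_1|\le\frac\delta{\log R}+R^{-1/2},\qquad \|F\|_2\lesssim e^{-2R}\|u\|_{L^2(D)} .
\]
We shall estimate
\[
\mathcal N=\big\|e^{-\phi(|y|)}U\big\|_{L^2(\{|y|\le(1-2\eta)R\};\,\mathrm dt\,\mathrm dx)} .
\]
Apply Lemma~\ref{le:res} to the Fourier transform of $U$ in $t$, and use Plancherel's theorem. Since $|x|\le\rho$ implies $|y|\le1$ on the support of $\vartheta$, we obtain
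\begin{equation}\label{est:J}
\|U\|_{L^2(\R\times J)}\lesssim\zeta^{-3/2}\|u\|_{L^2(I\times\omega)}+r^2\big(\mathcal N+e^{-2R}\|u\|_{L^2(D)}\big).
\end{equation}

\textbf{Step 2.} The Carleman estimate. Let $\chi_0(x)$ vanish for $x\le0$ and equal one for $x\ge r$, with $|\chi_0^{(j)}|\le Cr^{-j}$. Let $\chi_1(y)$ equal one for $y\le(1-2\eta)R$ and vanish for $y\ge(1-\eta)R$, with bounded derivatives. Put
\[
w=e^{-\phi(y)-is}\chi_1\,\cL(\chi_0U).
\]
Let $p=\phi'$ on $[0,(1-\eta)R]$, extended by constants. It satisfies the assumptions of Section~\ref{S:Car} with $\kappa=\sqrt\eta$, in the variables $(s,y)$, and $w$ has compact support in $B$.

On the support of $w$ we have $p^2+y^2/R^2=1$. Hence conjugation by $e^{\phi+is}$ turns the operator in \eqref{equ:lens} into $A^\top-p'$. With $W=p'+a^2V_1$ on that support, we get $|W|\le2\delta/\log R$ for large $R$, and
\[
(A^\top-W)w=e^{-\phi-is}\Big(a^2\cL[\partial_x^2,\chi_0]U+[\partial_y^2,\chi_1]\cL U+a^2\chi_1\cL(\chi_0F)\Big).
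\]
Write $[\partial_x^2,\chi_0]U=\partial_x(2\chi_0'U)-\chi_0''U$. For fixed $t$,
\[
\|\chi_0'U\|_{L^2}+\|\chi_0''U\|_{L^1}\le Cr^{-3/2}\|U\|_{L^2(J)},
\]
and $L^1(\R)\subset H^{-1}(\R)$. The second commutator has the same form and is supported where $\phi\ge\phi_2$. As $\phi_2<2R$, it follows that
\[
\|(A^\top-W)w\|_{L^2_sH^{-1}_y}\lesssim r^{-3/2}\|U\|_{L^2(\R\times J)}+e^{-\phi_2}\|u\|_{L^2(D)} .
\]
Choose $\delta$ with $2\delta\le\delta_0$ and $2C_0\delta\le\eta^{3/2}/4$. Apply Proposition~\ref{prop:Car}, repeat the argument for $u(t,-x)$, and add the contribution of $|x|\le r$. This gives
\begin{equation}\label{est:N}
\mathcal N\lesssim e^{\eta^{3/2}R/4}\big(r^{-3/2}\|U\|_{L^2(\R\times J)}+e^{-\phi_2}\|u\|_{L^2(D)}\big).
\end{equation}

\textbf{Step 3.} Conclusion. Insert \eqref{est:J} in \eqref{est:N}. The coefficient of $\mathcal N$ on the right is $\lesssim e^{\eta^{3/2}R/4}r^{1/2}\le e^{-\eta R/4}$, so this term is absorbed for large $R$. Therefore
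\[
\mathcal N\lesssim e^{\eta^{3/2}R/4}\big(\zeta^{-3/2}e^{3\eta R/2}\|u\|_{L^2(I\times\omega)}+e^{-\phi_2}\|u\|_{L^2(D)}\big).
\]
On $D'$ we have $\vartheta\ge\frac12$ and $|y|\le(1-3\eta)R$. Thus $\|u\|_{L^2(D')}\le2e^{\phi_3}\mathcal N$. Since $\phi_3\le\pi R/4$ and $\phi_2-\phi_3\ge\eta^{3/2}R$, the proposition follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{S:Main}
By scaling we may assume $L=1$. Let $\eta>0$ be so small that
\[
d:=\frac{\frac12+\eta}{1-4\eta}\le1\qquad\text{and}\qquad\Big(\frac\pi2+6\eta\Big)d^2\le\frac\pi8+\varepsilon .
\]
Take $\delta,R_0$ from Proposition~\ref{prop:key}. Constants now depend only on $\eta$. Put
\[
R=\max\Big\{\frac{d^2}T,\ R_1\Big(1+\sqrt{M\log(2+M)}\Big)\Big\},
\]
where the constant $R_1\ge R_0$ is large enough to ensure $M\le\delta R^2/\log R$.

With $\sigma=d/R$, set $v(t,x)=u(\sigma^2(t+R/2),\sigma x)$. As $\sigma^2R\le T$, this function is defined for $t\in I=(-R/2,R/2)$. Its potential is bounded by $\delta/\log R$. The set $\Omega'=\Omega/\sigma$ is $(L',\zeta)$-thick, with $L'=R/d$.

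Choose $r$ as in Proposition~\ref{prop:key} such that $L'/(2r)$ is an integer. For $j\in\Z$, the interval of length $L'$ centred at $j\eta L'$ contains an interval $(x_j-r,x_j+r)$ in which $\Omega'$ has density at least $\zeta$. Since $(\frac12+\eta)L'=(1-4\eta)R$, the intervals $|x-x_j|\le(1-4\eta)R$ cover $\R$. The intervals $|x-x_j|<R$ overlap at most $C$ times.

Apply Proposition~\ref{prop:key} around each $x_j$ and sum the squares:
\begin{align*}
\int_{-1}^1\|v(t)\|_{L^2(\R)}^2\dd t&\le C\zeta^{-3}e^{(\frac\pi2+4\eta)R}\int_I\|v(t)\|^2_{L^2(\Omega')}\dd t\\
&\quad+Ce^{-\eta^{3/2}R}\int_I\|v(t)\|^2_{L^2(\R)}\dd t .
\end{align*}
By \eqref{est:mass}, the quantities $\|v(t)\|^2_{L^2(\R)}$, $t\in\overline I$, agree up to a factor $e^{2\delta R/\log R}$. If $R_1$ is large, the last term can therefore be absorbed. Returning to $u$ costs a factor $\sigma^{-2}\le4R^2$, and we conclude that
\[
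\|u_0\|_{L^2(\R)}^2\le C\zeta^{-3}e^{(\frac\pi2+6\eta)R}\int_0^T\|u(t)\|^2_{L^2(\Omega)}\dd t .
\]
This is \eqref{est:main}. If $V$ is real and $T\ge1$, apply the estimate on each interval $[n,n+1]\subset[0,T]$ and use conservation of mass. This gains a factor $1/\lfloor T\rfloor$ and completes the proof. \qed

\begin{remark}\label{rk:unbounded}
Suppose that $V$ is real and locally bounded, and that on each strip $(0,T)\times I$ with $|I|=2L$ it is within $M$ of a real function $c_I(t)$. Applying Proposition~\ref{prop:key} to $e^{i\int c_I}u$, we obtain the same estimate for every solution with conserved mass. In particular, the cost for the potentials $|x|^q$, $0<q\le1$, of \cite{CLL,Wa} is at most $Ce^{C/T}$.
\end{remark}

\section{Proof of Theorem~\ref{thm:sharp}}\label{S:Sharp}
Part (iii) is elementary. Take $0\ne g\in C_c^\infty(\R)$ and $u_0=\sin(\pi x/L)g(x/n)$. As $n\to\infty$, the free solution equals $e^{-i\pi^2t/L^2}u_0+o(\|u_0\|_2)$ in $L^2$, uniformly on $[0,T]$. Moreover,
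\[
\frac{\|u_0\|_{L^2(\Omega)}^2}{\|u_0\|_2^2}\longrightarrow2\int_0^\zeta\sin^2(\pi x)\dd x\le\frac{2\pi^2}3\zeta^3 .
\]
This proves (iii).

For the other two parts we need real potentials. Note that
\[
\partial_t|u|^2+2\partial_x\operatorname{Im}(\overline uu_x)=2\operatorname{Im}(\overline uPu).
\]
So, on a simply connected domain, a smooth solution with a real potential has a \emph{mass function} $m$, defined up to a constant by $m_x=|u|^2$ and $m_t=-2\operatorname{Im}(\overline uu_x)$. Conversely, let $m,\theta$ be smooth and real with $m_x>0$. If
\begin{equation}\label{equ:Mad}
u=\sqrt{m_x}\,e^{i\theta},\qquad\theta_x=-\frac{m_t}{2m_x},
\end{equation}
then $Pu=Vu$ with the real potential
\begin{equation}\label{equ:V}
V=-\theta_t-\theta_x^2+\frac{(\sqrt{m_x})_{xx}}{\sqrt{m_x}} .
\end{equation}
Where $m_x>0$, the function $m$ determines $u$ locally up to a factor $e^{i\gamma(t)}$.

\subsection{The small-time rate}
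The upper bound in (i) follows from Theorem~\ref{thm:main}. If $\ell(\Omega)=0$, the lower bound follows from $K(T,\Omega,M)\ge1/T$.

Otherwise let $0<\ell<\ell(\Omega)$. There are intervals of length $\ell$ that meet $\Omega$ in sets of arbitrarily small measure. Translating a fixed solution and its potential to these intervals, we see that $K(T,\Omega,M)\ge K(T,\{|x|\ge\ell/2\},M)$. It remains to prove
\begin{equation}\label{est:lower}
\liminf_{T\to0}T\log K(T,\{|x|\ge\ell/2\},M)\ge\frac\pi8\ell^2 .
\end{equation}
Fix $0<\eta<1$, let $R$ be large, and put $d=(1+\eta)R$. We work for $|t|\le(1-\eta)R/2$, where $\sqrt\eta\le a\le1$ in \eqref{def:lens}.

\smallskip
\textbf{Step 1.} Two free solutions. Let $f$ be the even solution of
\[
f''=(1-y^2/R^2)f,\qquad f(0)=1 .
\]
The Riccati equation for $f'/f$ shows that $0\le f'\le f$ on $[0,R]$. Since $\phi''\le0$, we have $(\cosh\phi)''\le(1-y^2/R^2)\cosh\phi$. Sturm comparison then gives $f(R)\ge\cosh(\pi R/4)$.

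For $y\ge R+1$, the quantity $f^2+(f')^2/(y^2/R^2-1)$ is nonincreasing. Consequently each derivative of $f/f(R)$ is bounded by a power of $R$ on $|y|\le d/\sqrt\eta$.

By \eqref{equ:lens}, the function
\[
b(t,x)=a^{-1/2}e^{is-ity^2/R^2}\frac{f(y)}{f(R)},\qquad y=\frac{x-d}a,
\]
solves $Pb=0$. For $0\le x\le d$, each of its derivatives is bounded by a power of $R$. Furthermore,
\begin{gather*}
|b|\ge e^{-1}\quad\text{on }\Sigma_2=\{-R\le y\le-R+1\},\\
|b|+|b_x|\le Ce^{-\pi R/4}\quad\text{for }d-1\le x\le d .
\end{gather*}
The strip $\Sigma_2$ lies in $\{\eta R\le x<d-1\}$.

The second solution is the Gaussian
\[
g=(1+it/R)^{-1/2}\exp\Big(-\frac{x^2}{4(R+it)}\Big).
\]
It satisfies $|g|\ge\frac12$ for $|x|\le2$. On $\Sigma_2$ it is $O(e^{-cR})$ with all its derivatives.

\smallskip
\textbf{Step 2.} Gluing. Let $\alpha=e^{-\sqrt R}$. We pass from $g$ to $g+\alpha b$ across $\Sigma_1=\{1\le x\le2\}$, and from $g+\alpha b$ to $\alpha b$ across $\Sigma_2$.

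In each strip, after division by $\alpha$ in the second, we have two free solutions with the following properties. They are bounded below, their derivatives are bounded by powers of $R$, and their difference is $O(R^{-\infty})$ with all derivatives. Normalize their mass functions $m^-$ and $m^+$ to agree at one point. The strip has length $O(R)$, so $m^+-m^-=O(R^{-\infty})$ with all derivatives.

Put $m=m^-+\chi(m^+-m^-)$, where $\chi$ is a fixed cutoff in $x$, respectively in $y+R$, equal to $0$ near the left edge and to $1$ near the right edge. Then $m_x>0$. Define $u$ by \eqref{equ:Mad}, integrating $\theta$ from the left edge. Its modulus and phase differ from those of the left solution by $O(R^{-\infty})$, with all derivatives. Hence its potential \eqref{equ:V} is $O(R^{-\infty})$. Near the right edge, $u$ is the right solution times $e^{i\gamma(t)}$, with $\gamma'=O(R^{-\infty})$. We continue it by this formula.

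Finally, extend $u$ evenly in $x$. We obtain a smooth solution on $|x|\le d$, with a real smooth potential $V=O(R^{-\infty})$. It equals $g$ for $|x|\le1$, and $|u|+|u_x|\le Ce^{-\pi R/4}$ for $d-1\le|x|\le d$.

\smallskip
\textbf{Step 3.} Conclusion. Let $\chi\in C_c^\infty(-d,d)$ equal one on $[1-d,d-1]$, with bounded derivatives. Then
\[
\|(P-\chi V)(\chi u)\|_{L^2_x}\le Ce^{-\pi R/4}.
\]
Consider the exact solution with potential $\chi V$ that equals $\chi u$ at the initial time. Its norm is at least $\frac12$. By Duhamel's formula, its norm on $|x|\ge d$ is at most $CRe^{-\pi R/4}$ throughout the time interval.

Rescale $(-d,d)$ to $(-\ell/2,\ell/2)$. The potential is still $O(R^{-\infty})$, hence smaller than $M$ for large $R$. We get
\[
K(T,\{|x|\ge\ell/2\},M)\ge R^{-C}e^{\pi R/2}\qquad\text{for}\qquad T=\frac{(1-\eta)\ell^2}{4(1+\eta)^2R}.
\]
Letting $R\to\infty$ and then $\eta\to0$ proves \eqref{est:lower}, and thus (i). \qed

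\begin{remark}
If $\Omega$ misses infinitely many disjoint intervals of length $\ell$, one potential suffices. Indeed, $\chi u$ and $\chi V$ are supported in the gap. So we may place the potentials for $T=1/n$, $n\ge n_0$, in different gaps, with $\eta\to0$ slowly. As the cost is monotone in $T$, the resulting real bounded potential has cost at least $\exp((\frac\pi8-o(1))\ell^2/T)$ as $T\to0$.
\end{remark}

\subsection{Dependence on the potential}
To prove (ii), we construct a smooth solution $u\ne0$ on $\R^2$, with a real potential bounded by an absolute constant $C_1$, such that
\begin{equation}\label{est:tail}
\sup_t\int_{|x|\ge X}|u|^2\dd x\le Ce^{-cX\sqrt{\log(2+X)}}\qquad(X\ge0).
\end{equation}
Part (ii) then follows by testing \eqref{def:ob} with $u(\lambda^2t,\lambda(x-x_0))$, where $\lambda^2=M/C_1$ and $x_0$ is the centre of the missed interval.

Write $e_j=e^{-\sqrt j\,x+ijt}$, so that $Pe_j=0$, and $L_j=5^j$. We first find a large integer $j_0$ and a smooth function $\gamma$, equal to $0$ for $t\le-1$ and to $2\pi$ for $t\ge1$, with the following property. For each $j\ge j_0$ there is a smooth solution $u_j$, with a real potential $V_j$ bounded uniformly in $j$, such that
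\begin{equation}\label{equ:uj}
u_j=\begin{cases}e_j&\text{if }x\le-3L_j\text{ or }|t|\ge3L_j/\sqrt j,\\ e^{i\gamma(t)}e_j&\text{if }x\ge3L_j .\end{cases}
\end{equation}

\textbf{Step 1.} Inserting a zero. The free solution $v=x+x^2+2it$ has a zero of index $+1$ at the origin of the plane $x+it$. Its mass function is
\[
m_0=\int_0^x(z+z^2)^2\dd z+t^2(2+4x).
\]
The mass function of $e_1$ is $m_1=(1-e^{-2x})/2$.

Choose a smooth $\mu(x)$ equal to $m_0(0,x)$ near $0$ and to $m_1$ for $|x|\ge1$, with $\mu'>0$ for $x\ne0$. Let $\chi\in C_c^\infty((-1,1);[0,1])$ equal one near $0$, and put
\[
m=\chi(t/t_0)\big(\mu(x)+t^2(2+4x)\chi(x)\big)+\big(1-\chi(t/t_0)\big)m_1 .
\]
If $t_0$ is small, then $m_x>0$ away from the origin. Also $m=m_0$ near the origin and $m=m_1$ outside $[-1,1]^2$.

Off the half-line $\{t=0,\ x\ge0\}$, define $u$ by \eqref{equ:Mad} with $\theta=t$ for $x\le-1$. In a small square around the origin, $u/v$ has modulus one and depends only on $t$. It is smooth, as one sees on the left edge of the square. So $u$ extends smoothly to the square, and then across the rest of the half-line by integrating $\theta$ from the right edge.

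The potential of $u$ is real and bounded. We have $u=e_1$ if $x\le-1$ or $|t|\ge1$, and $u=e^{i\gamma_1(t)}e_1$ for $x\ge1$, with $\gamma_1=0$ for $t\le-1$. The only zero of $u$ has index $+1$, so $\gamma_1=2\pi$ for $t\ge1$. We take $u_{j_0}=u(j_0t,\sqrt{j_0}\,x)$ and $\gamma(t)=\gamma_1(j_0t)$.

\smallskip
\textbf{Step 2.} Changing the decay rate. For $j>j_0$, put $k=\sqrt j$ and $\delta_j=\sqrt{j/(j-1)}-1\le1/j$. Use the variables $X=x/L_j$ and $\tau=kt/L_j$. Let $\chi\in C_c^\infty(-2,2)$ be even and equal to one on $[-1,1]$. Let $\psi$ be smooth, odd and supported in $2<|y|<3$, with $\int_0^\infty\psi=1$. Define
\[
\Xi(\tau,y)=y+\delta_j\,y\chi(\tau)\chi(y)+j^{-1}\tau^2\chi(\tau)\psi(y).
\]
If $j_0$ is large, $\Xi(\tau,\cdot)$ is an odd increasing diffeomorphism. Let $Y(\tau,\cdot)$ be its inverse, and set
\[
\Theta(\tau,X)=\frac12\int_{-\infty}^{Y(\tau,X)}\Xi_\tau\Xi_y\dd y,\qquad U_j=Y_X^{1/2}\exp\big(-kL_jY+ijt+ikL_j\Theta\big).
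\]
This function has the form \eqref{equ:Mad} with $m=-(2k)^{-1}e^{-2kL_jY}$, because $\Theta_X=\frac12\Xi_\tau=-Y_\tau/(2Y_X)$. Both $Y-X$ and $\Theta$ are $O(1/j)$ with all derivatives. By \eqref{equ:V}, the potential of $U_j$ is real and equals
\[
j\big(Y_X^2-1-\Theta_\tau-\Theta_X^2\big)+O(1)=O(1).
\]

The integrand $\Xi_\tau\Xi_y$ is odd in $y$. Hence $U_j=e_j$ if $|X|\ge3$ or $|\tau|\ge2$. For $|X|,|\tau|\le1$ we have $Y=X/(1+\delta_j)$ and
\[
\Theta=\frac\tau j\int_{-\infty}^0\psi\,\big(1+j^{-1}\tau^2\psi'\big)\dd y=-\frac\tau j .
\]
So $U_j=(1+\delta_j)^{-1/2}e_{j-1}$ in this inner box.

The inner box contains in its interior the box $|x|\le3L_{j-1}$, $|t|\le3L_{j-1}/\sqrt{j-1}$. Put $u_j=U_ju_{j-1}/e_{j-1}$. In the inner box it is a multiple of $u_{j-1}$. Elsewhere it is locally $U_j$ or $e^{i\gamma}U_j$. Therefore \eqref{equ:uj} holds, and
\[
\|V_j\|_\infty\le\max\{\|V_{j-1}\|_\infty,\ C+\|\gamma'\|_\infty\},
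\]
which is the uniform bound we need.

The flux $\operatorname{Im}(\overline{u_j}\partial_xu_j)$ vanishes at $x=\pm3L_j$. Thus, for all $t$,
\begin{equation}\label{equ:massj}
\int_{|x|\le3L_j}|u_j|^2\dd x=\int_{|x|\le3L_j}|e_j|^2\dd x .
\end{equation}

\textbf{Step 3.} Assembly. Let $\varphi$ be smooth and even, with $\varphi'=\sqrt j$ on $[30^j,30^{j+1}-1]$ for $j\ge j_0$. We take $\varphi'$ monotone between these intervals and $\varphi''$ bounded. For $j\ge j_0$ and $\nu\in\Z$, set $n_j=7L_j$ and
\[
t_{j\nu}=2\pi(\nu+j\sqrt2),\qquad x_{j\nu}=2\cdot30^j+n_j\,(\nu\bmod n_j).
\]
The squares of side $6L_j$ centred at $(t_{j\nu},x_{j\nu})$ are disjoint. For large $j_0$ they lie in $\{30^j<x<30^{j+1}-1\}$. Define
\[
u(t,x)=e^{-\varphi(x)+ij_0t}\prod_{j\ge j_0}\prod_{\nu\in\Z}\frac{u_j}{e_j}\big(t-t_{j\nu},|x|-x_{j\nu}\big).
\]
By \eqref{equ:uj} the product is locally finite.

Let $30^J\le x<30^{J+1}$ with $J\ge j_0$. Outside the squares, the potential of $u$ is
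\[
(\varphi')^2-\varphi''-j_0-\sum\gamma'(t-t_{j\nu}),
\]
where the sum runs over the squares to the left of $x$. Inside a square it is a translate of $V_J$, plus $J-j_0$, minus the same sum. The terms with $j=J$ contribute $O(1)$ to this sum. The others contribute
\[
\sum_{j_0\le j<J}\Gamma(t-2\pi j\sqrt2),\qquad\Gamma(t)=\sum_{\nu\in\Z}\gamma'(t-2\pi\nu).
\]
The function $\Gamma$ is smooth and $2\pi$-periodic, with mean one. Since $|1-e^{2\pi in\sqrt2}|\ge c/|n|$ for integers $n\ne0$, summing its Fourier series shows that this contribution is $J-j_0+O(1)$. Hence the potential of $u$ is real and bounded.

Finally, \eqref{equ:massj} gives
\[
\int_{30^J}^\infty|u|^2\dd x=\int_{30^J}^\infty e^{-2\varphi}\dd x\le Ce^{-c\,30^J\sqrt J}.
\]
This implies \eqref{est:tail} and completes the proof of Theorem~\ref{thm:sharp}. \qed

\appendix
\section{Proof of Proposition~\ref{prop:2D}}\label{App}
Let $b\ne0$ be real, smooth, $1$-periodic and supported in $\Z+(-\varepsilon,\varepsilon)$. Put $\kappa=\int_0^1bb''<0$. For $\lambda\in2\pi\mathbb N$, set
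\begin{align*}
q_\lambda&=e^{i\lambda x_1}b(x_2)+e^{i\lambda x_2}b(x_1),\\
V_\lambda&=2\kappa^{-1}b''(x_1)b''(x_2)\cos\big(\lambda(x_1-x_2)\big).
\end{align*}
The potentials $V_\lambda$ are uniformly bounded, and $q_\lambda=0$ on $\Omega$. The function $(-\Delta+V_\lambda-\lambda^2)q_\lambda$ is the sum of
\[
e^{i\lambda x_1}b''(x_2)\big(\kappa^{-1}(bb'')(x_1)-1\big)+e^{i\lambda(2x_1-x_2)}\kappa^{-1}b''(x_1)(bb'')(x_2)
\]
and of the same expression with $x_1$ and $x_2$ exchanged.

The first amplitude has mean zero in $x_1$. Truncate the Fourier series of all four amplitudes at frequency $\lambda^{1/3}$. This makes an error $o(1)$ in $L^2(\mathbb T^d)$, and the remaining frequencies $\xi$ satisfy $||\xi|^2-\lambda^2|\ge\lambda$. Inverting $-\Delta-\lambda^2$ on them gives a corrector of norm $O(\lambda^{-1})$. We thus obtain smooth periodic functions $\widetilde q_\lambda$ of norm one in $L^2(\mathbb T^d)$, such that $\mathbf 1_\Omega\widetilde q_\lambda$ and $(-\Delta+V_\lambda-\lambda^2)\widetilde q_\lambda$ tend to zero in that space.

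Multiply $\widetilde q_\lambda$ by a cutoff adapted to a sufficiently large ball, and normalize. This gives $f_\lambda\in C_c^\infty(\R^d)$ with the same properties in $L^2(\R^d)$. After integer translations, the supports of the $f_\lambda$ are far apart. Take $V$ real, smooth, bounded and equal to $V_\lambda$ on $\operatorname{supp}f_\lambda$. By Duhamel's formula, the solution with data $f_\lambda$ equals $e^{-i\lambda^2t}f_\lambda+o(1)$ in $L^2$, uniformly on $[0,T]$. Its norm on $(0,T)\times\Omega$ therefore tends to zero, for every $T$. \qed

\end{document}
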